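# A one-particle proof of the edge large deviation principle for high-temperature gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dworaczek Guera and Memin proved a large deviation principle at speed $\log N$ for the largest particle of a one-dimensional log-gas at high temperature. We give a short proof that uses only Jensen's inequality and the chain rule for conditional probabilities. It needs no smoothness of the potential and works whenever $N\beta_N=o(\log N)$. It also gives the full principle for Riesz gases, which they left open. Two short supplements sharpen their moderate deviation estimates and reprove their theorem on tridiagonal matrices.

## 1. Introduction

Let $V:\mathbb R\to\mathbb R$ be continuous, and suppose that for some $\theta,d>0$,
$$V(x)=\theta|x|^d+o(|x|^d)\qquad\text{as }|x|\to\infty .$$
Let $g(x)=-\log|x|$ (the *log-gas*), or $g(x)=|x|^{-s}$ with $0<s<1$ (the *Riesz gas*). For $\beta=\beta_N>0$, let $\mathbb P=\mathbb P_N$ be the probability measure on $\mathbb R^N$ with density proportional to
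$$\exp\Big(-\beta\sum_{i<j}g(x_i-x_j)-\sum_iV(x_i)\Big).$$
Put
$$x_{\max}=\max_i x_i,\qquad r=r_N=(\theta^{-1}\log N)^{1/d},\qquad M_N=x_{\max}/r .$$
Define the good rate function $I_d$ by $I_d(x)=x^d-1$ for $x\ge1$ and $I_d(x)=+\infty$ for $x<1$.

**Theorem 1.** *Suppose that $N\beta_N=o(\log N)$. For both gases and every fixed $x>0$,*
$$-\log\mathbb P(M_N\le x)=N^{1-x^d+o(1)}.\tag{1}$$
*Consequently $M_N$ satisfies the large deviation principle (LDP) at speed $\log N$ with rate function $I_d$. That is, for closed $F\subset\mathbb R$ and open $O\subset\mathbb R$,*
$$\limsup_{N\to\infty}\frac{\log\mathbb P(M_N\in F)}{\log N}\le-\inf_FI_d,\qquad \liminf_{N\to\infty}\frac{\log\mathbb P(M_N\in O)}{\log N}\ge-\inf_OI_d .$$

### Previous results

The LDP for the largest particle at fixed temperature goes back to Ben Arous, Dembo and Guionnet [BDG]. Certain regimes with $\beta_N\to0$ and $N\beta_N\to\infty$, where the speed is $N\beta_N$, are treated in [P] and [DLP].

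The main theorem of Dworaczek Guera and Memin [DM, Theorem 1.2] is the LDP of Theorem 1 for the log-gas with $\beta_N=2\alpha/N$. It assumes $d\ge1$ and growth conditions on the first two derivatives of $V-\theta|\cdot|^d$. Their proof, the only one we know of for general potentials, has three separate parts.

1. The upper bound for right deviations uses Lambert's Wegner estimate [L].
2. The bound for left deviations compares $\mathbb P$ with the product of equilibrium measures. It uses the Euler–Lagrange equation, regularity of the equilibrium potential, positivity of the energy, and a regularization of the empirical measure as in [MM].
3. The lower bound uses Poisson convergence at the edge and convergence of a ratio of partition functions, both from [L].

For the Riesz gas, the comparison in the second part loses a factor $\exp(O(N^{2s/(1+s)}))$. As a result, [DM, Theorem 1.3] controls left deviations only for $x<((1-s)/(1+s))^{1/d}$. The full Riesz LDP and the exact left-tail exponent in (1) are stated there as expected but unproved [DM, Remarks 1.4 and 1.6].

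### What is new

We replace all three parts by one observation: *wherever the other particles are, a given particle exceeds $rx$ with conditional probability $N^{-x^d+o(1)}$.* The maximum can then be treated exactly as for independent variables. No equilibrium measure, energy estimate, partition function asymptotics or point process limit is needed.

Section 2 is the complete proof and quotes no outside result. Besides recovering [DM, Theorem 1.2], it settles the two questions above, removes the smoothness assumptions, and allows all $d>0$ and unbounded $N\beta_N$. Sections 3 and 4 treat the remaining results of [DM] and are not needed for Theorem 1.

The individual tools are familiar. The weight $1+|x|$ and Jensen's inequality appear in Lambert's upper bound for the one-point marginal [L, Proposition 2.1]; see also [BP, NT]. Becker and Menegaki [BM] use uniform estimates on one-particle conditional laws to obtain spectral gaps for weakly coupled Coulomb gases. Successive conditioning is the standard way to compare with a product measure; see, for example, [LSS].

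## 2. Proof of Theorem 1

Put $y_i=x_i/r$, so that $M_N=\max_iy_i$. Take $N$ large enough that $r\ge1$. In the log case, set $s=1/2$.

### Step 1. The conditional density of one particle

Fix $i$ and arbitrary values of $(y_j)_{j\ne i}$. The conditional density of $y_i$ is proportional to
$$f(u)=w(u)\,e^{-V(ru)},\qquad w(u)=\exp\Big(-\beta\sum_{j\ne i}k(u,y_j)\Big),$$
where
$$k(u,y)=\log\frac{1+|y|}{|u-y|}\quad\text{(log-gas)},\qquad k(u,y)=r^{-s}|u-y|^{-s}\quad\text{(Riesz gas)}.$$
We were free to insert the numerator $1+|y|$ because it does not depend on $u$. In both cases,
$$-\log(1+|u|)\ \le\ k(u,y)\ \le\ \log(1+|u|)+|u-y|^{-s}.\tag{2}$$
This is obvious for the Riesz gas. For the log-gas, the left inequality is $|u-y|\le(1+|u|)(1+|y|)$. The right one follows from $1+|y|\le(1+|u|)(1+|u-y|)$ and $\log(1+z)\le\sqrt z$.

Let $J$ be a bounded interval of positive length. Since $s<1$, the average of the right side of (2) over $u\in J$ is at most a constant $C_J$ that does not depend on $y$. The left inequality in (2) and Jensen's inequality therefore give, respectively,
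$$w(u)\le(1+|u|)^{N\beta},\qquad \frac1{|J|}\int_Jw(u)\,du\ge e^{-C_JN\beta}.\tag{3}$$
Neither bound depends on the other particles.

### Step 2. The conditional tail

Fix $x\ge0$ and $0<\varepsilon<1/2$. For all large $N$ and all $u\in\mathbb R$,
$$\big|V(ru)-|u|^d\log N\big|+N\beta\log(1+|u|)\le\varepsilon(1+|u|^d)\log N.\tag{4}$$
Indeed, $\theta r^d=\log N$, so by the hypothesis on $V$ the first term is at most $\frac\varepsilon2|u|^d\log N+C_\varepsilon$. For the second term, use $N\beta=o(\log N)$ and $\log(1+|u|)\le C(1+|u|^d)$.

By (3) with $J=[x,x+\varepsilon]$, and by (4),
$$\varepsilon\, e^{-C_JN\beta}\,N^{-\varepsilon-(1+\varepsilon)(x+\varepsilon)^d}\ \le\ \int_x^\infty f\ \le\ \int_{|u|\ge x}f\ \le\ N^{\varepsilon-(1-2\varepsilon)x^d}\int_{\mathbb R}N^{-\varepsilon|u|^d}\,du .$$
Here $e^{-C_JN\beta}=N^{o(1)}$, and the last integral is at most $1$ for large $N$. Since $\varepsilon$ is arbitrary, both integrals of $f$ equal $N^{-x^d+o(1)}$. The case $x=0$ gives $\int_{\mathbb R}f=N^{o(1)}$. Dividing, we obtain
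$$\mathbb P\big(y_i>x\,\big|\,(y_j)_{j\ne i}\big)=N^{-x^d+o(1)},\tag{5}$$
where the $o(1)$ is uniform in $i$ and in $(y_j)_{j\ne i}$.

### Step 3. The chain rule

Fix $x>0$. We have
$$\mathbb P(M_N\le x)=\prod_{i=1}^N(1-q_i),\qquad q_i=\mathbb P(y_i>x\mid y_1,\dots,y_{i-1}\le x).$$
The conditioning event does not involve $y_i$, so $q_i$ is an average of the conditional probabilities in (5). Hence $q_i=N^{-x^d+o(1)}$ uniformly in $i$. Since this tends to $0$, the same estimate holds for $-\log(1-q_i)$. Summing over $i$ proves (1).

### Step 4. The LDP

Since $1-e^{-z}\sim z$ as $z\to0$, (1) gives
$$\mathbb P(M_N>x)=N^{1-x^d+o(1)}\quad(x>1),\qquad \frac{\log\mathbb P(M_N\le x)}{\log N}\to-\infty\quad(0<x<1).\tag{6}$$
The rest of the argument uses only (6).

Let $F$ be closed. If $1\in F$, there is nothing to prove. Otherwise $F$ misses $(x_-,1]$ for some $x_-\in(0,1)$, and $x_+=\inf(F\cap[1,\infty))$ lies in $(1,\infty]$. For $1<x<x_+$,
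$$\mathbb P(M_N\in F)\le\mathbb P(M_N\le x_-)+\mathbb P(M_N>x)=N^{1-x^d+o(1)}.$$
Letting $x\uparrow x_+$ gives the upper bound.

Let $O$ be open. For $x\in O\cap(1,\infty)$, choose $x'>x$ with $(x,x']\subset O$. Then
$$\mathbb P(M_N\in O)\ge\mathbb P(M_N>x)-\mathbb P(M_N>x')=N^{1-x^d+o(1)}.$$
Because $O$ is open, $\inf_OI_d=\inf_{O\cap(1,\infty)}I_d$. This gives the lower bound and completes the proof of Theorem 1. $\square$

**Remark.** For the log-gas, $o(\log N)$ cannot be replaced by $O(\log N)$. Take $V=\theta|x|^d$ and $N\beta=4d\log N$. By homogeneity, $\sum_iV(x_i)$ is a Gamma variable with shape parameter $(N+\beta\binom N2)/d\sim2N\log N$. Thus $N^{-1}\sum_i|y_i|^d\to2$ in probability. By the symmetry $x\mapsto-x$, we get $\liminf\mathbb P(M_N>(3/2)^{1/d})\ge1/2$, so the conclusion of Theorem 1 fails.

## 3. Supplement: bounds that are sharp up to constants

When $N\beta$ is bounded, a second use of Jensen's inequality reduces the error $N^{o(1)}$ in (1) to a constant factor.

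**Theorem 2.** *Suppose that $N\beta\le A$. Let $\rho(u)=(1+|u|)^\kappa e^{-V(u)}$, where $\kappa=(N-1)\beta$ for the log-gas and $\kappa=0$ for the Riesz gas. There are constants $c,C>0$, depending only on $A$, $V$ and $g$, such that for all $N\ge2$ and $t\ge1$,*
$$cN\int_t^\infty\rho\ \le\ -\log\mathbb P(x_{\max}\le t)\ \le\ CN\int_t^\infty\rho .$$

*Proof.* The constants $c,C$ may change from line to line. As in [L], set
$$h(u,y)=\log\frac{(1+|u|)(1+|y|)}{|u-y|}\quad\text{(log-gas)},\qquad h(u,y)=|u-y|^{-s}\quad\text{(Riesz gas)}.$$
The density of $\mathbb P$ is then proportional to $e^{-\beta\sum_{i<j}h(x_i,x_j)}\prod_i\rho(x_i)$. The kernel $h$ is symmetric, and $0\le h(u,y)\le2\log(1+|u|)+|u-y|^{-s}$ by (2). Therefore
$$\sup_y\int_0^1h(u,y)\,du\le C,\qquad\sup_y\int_{\mathbb R}h(u,y)\rho(u)\,du\le C.\tag{7}$$

Given the other particles, $x_i$ has density $w_i\rho/z_i$, where
$$w_i(u)=\exp\Big(-\beta\sum_{j\ne i}h(u,x_j)\Big)\le1,\qquad z_i=\int_{\mathbb R}w_i\rho .$$
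Since $\rho\ge c$ on $[0,1]$, Jensen's inequality and (7) give
$$c\le\int_0^1w_i\rho\le z_i\le C.\tag{8}$$

Fix $i$. Let $Q=\mathbb P(\,\cdot\mid x_1,\dots,x_{i-1}\le t)$ and $q_i=Q(x_i>t)$. Under $Q$, the conditional density of $x_j$ given the other particles is $w_j\rho$, normalized on $(-\infty,t]$ if $j<i$ and on $\mathbb R$ otherwise. Both sets contain $[0,1]$. So by (8), every $x_j$ has density at most $C\rho$ under $Q$, and
$$q_i\le C\int_t^\infty\rho,\qquad 1-q_i\ge c .$$

The density bound, (7) and the symmetry of $h$ give $\mathbb E_Q\,h(u,x_j)\le C$ for all $u$ and $j$. Jensen's inequality, now under $Q$, gives $\mathbb E_Q\,w_i(u)\ge c$ for all $u$. Hence
$$q_i=\int_t^\infty\mathbb E_Q\Big[\frac{w_i(u)}{z_i}\Big]\rho(u)\,du\ge c\int_t^\infty\rho .$$
The theorem follows from $\mathbb P(x_{\max}\le t)=\prod_i(1-q_i)$ and $q\le-\log(1-q)\le q/(1-q)$. $\square$

**Corollary (moderate deviations).** *Suppose that $N\beta_N$ and $V-\theta|\cdot|^d$ are bounded. Fix $x>0$ and $-1/d<\gamma<1-1/d$. Put $\sigma_N=(\log N)^{1-\gamma-1/d}$ and $t_\pm=r_N\pm x(\log N)^{-\gamma}$. For both gases,*
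$$\frac{\log\mathbb P(x_{\max}>t_+)}{\sigma_N}\to-d\theta^{1/d}x,\qquad\frac{\log\big(-\log\mathbb P(x_{\max}\le t_-)\big)}{\sigma_N}\to d\theta^{1/d}x .$$

*Proof.* The substitution $z=\theta u^d$ shows that $\log\int_t^\infty\rho=-\theta t^d+O(\log t)$ as $t\to\infty$, uniformly for bounded $\kappa$. Also
$$\theta t_\pm^d=\log N\pm(d\theta^{1/d}x+o(1))\sigma_N,\qquad\log t_\pm=o(\sigma_N).$$
By Theorem 2,
$$-\log\mathbb P(x_{\max}\le t_\pm)=\exp\big(\mp(d\theta^{1/d}x+o(1))\sigma_N\big),$$
and both limits follow. $\square$

With the normalization $\theta=1$, [DM, Proposition 1.7] gives one inequality in each limit, the second for the log-gas only.

## 4. Supplement: tridiagonal matrices

Let $T$ be the real symmetric $N\times N$ matrix with quadratic form
$$\langle v,Tv\rangle=\sum_{j=1}^N\big(a_jv_j^2+2b_jv_jv_{j+1}\big),$$
where indices are taken modulo $N$. This is a periodic tridiagonal matrix, and the choice $b_N=0$ gives an ordinary one. The next theorem contains [DM, Theorem 1.10].

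**Theorem 3.** *Suppose that the $a_j$ and $b_j$ are all independent, with laws that may depend on $N$. Suppose that as $t\to\infty$, uniformly in $j$ and in large $N$,*
$$\mathbb P(a_j>t)\ge e^{-t^2/2+o(t^2)},\qquad\mathbb P(|a_j|>t)+\mathbb P(\sqrt2\,|b_j|>t)\le e^{-t^2/2+o(t^2)}.$$
*Then $\lambda_{\max}(T)/\sqrt{2\log N}$ satisfies the LDP at speed $\log N$ with rate function $I_2$.*

As in [DM], we bound $\lambda_{\max}$ below by the diagonal entries and above by Hilbert–Schmidt norms of short blocks. We replace their truncation and random block decomposition by a deterministic average over windows, in the spirit of IMS localization [CFKS].

*Proof.* By Step 4, it suffices to verify (6) with $d=2$. By independence and the computation in Step 3, $\max_ja_j/\sqrt{2\log N}$ satisfies (6). Since $\lambda_{\max}\ge\max_ja_j$, only the upper bound on the right tail remains.

Fix an integer $L\ge2$ and let $N>L$. Put
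$$\eta=1-1/L,\qquad S_i=\sum_{j=i+1}^{i+L}(a_j^2+2b_j^2).$$
Among the $N$ cyclic windows of length $L$, each site lies in $L$ windows and each neighbouring pair lies in $L-1$. Hence
$$L\langle v,Tv\rangle=\sum_{i=1}^N\Big(\sum_{j=i+1}^{i+L}a_jv_j^2+\eta^{-1}\sum_{j=i+1}^{i+L-1}2b_jv_jv_{j+1}\Big).$$
The $i$-th bracket is the quadratic form of an $L\times L$ matrix whose Hilbert–Schmidt norm is at most $\eta^{-1}\sqrt{S_i}$. It is therefore at most $\eta^{-1}\sqrt{S_i}\sum_{j=i+1}^{i+L}v_j^2$. Summing over $i$ gives
$$\lambda_{\max}\le\eta^{-1}\max_i\sqrt{S_i}.$$

Since $\eta<1$, independence and the tail bounds give $\mathbb E\,e^{\eta S_i/2}\le C_L$, uniformly in $i$ and large $N$. By a union bound and Markov's inequality, for $x>1$,
$$\mathbb P\big(\lambda_{\max}>x\sqrt{2\log N}\big)\le\sum_{i=1}^N\mathbb P\big(S_i>2\eta^2x^2\log N\big)\le C_LN^{1-\eta^3x^2}.$$
Taking logarithms, dividing by $\log N$, and letting $N\to\infty$ and then $L\to\infty$ completes the proof. $\square$
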